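\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\diam}[1]{\langle#1\rangle}
\newcommand{\eps}{\langle\epsilon\rangle}
\newcommand{\rec}[2]{\langle#1|#2\rangle}
\newcommand{\trans}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\ntrans}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\utrans}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mk}[1]{[\![#1]\!]}

\title{From Decomposition of Modal Formulas\\ to Congruence Formats for Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decomposition of modal formulas has produced congruence formats for many process semantics, but these formats cover operators and not recursion. Van Glabbeek asked for formats for recursion for semantics other than strong bisimilarity, in particular for weak bisimilarities. We provide them by pushing modal formulas through finite unwindings of a recursive specification. If the negations and infinite conjunctions in a modal characterisation respect the characterised preorder, then precongruence for the operators implies full precongruence for recursion. This holds for arbitrary recursion over finitary positive rules, and for guarded recursion over GSOS rules. For rooted divergence-preserving branching bisimilarity the implication holds in the second setting and fails in the first. We prove that this equivalence is nevertheless a full congruence for CCS with unguarded recursion, provided fresh names are available.
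\end{abstract}

\section{Introduction}

Bloom, Fokkink and van Glabbeek \cite{BFvG04} showed how to obtain congruence formats from modal characterisations. A formula about a term is decomposed, by means of derived rules called ruloids, into formulas about the variables of that term. The format guarantees that these formulas stay within the characterising logic. The method was carried over to branching and $\eta$-bisimilarity in \cite{FvGdW12}, to delay and weak bisimilarity in \cite{FvG16}, and to stability and divergence in \cite{FvGL19}. All these results concern the operators of a first-order signature.

For recursion, van Glabbeek \cite{vG17} distinguishes two requirements. A \emph{lean} congruence allows closed subterms of a recursive specification to be replaced by equivalent ones. A \emph{full} congruence allows this also for subterms that contain recursion variables, which is what one needs in order to apply algebraic laws inside recursive equations. He proved that strong bisimilarity is a lean congruence in the ntyft/ntyxt format and a full congruence in the tyft/tyxt format. He posed the problem of finding such formats for other equivalences and preorders, and for the weak bisimilarities.

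In \cite{vG25} he derived full precongruence for \emph{guarded} recursion from uniqueness of solutions, for strong bisimilarity, simulation and ready simulation. As he shows there, solutions of guarded equations need not be unique in linear time semantics. Uniqueness also fails in weak semantics, as for $X=\tau.X$, and for unguarded equations. So these cases require a different argument.

Like Fokkink and van Glabbeek \cite{FvG16}, we argue from modal characterisations. In the logics for delay and weak bisimilarity, the subformula $\diam{a}\varphi$ of $\eps\diam{a}\varphi$ does not respect the equivalence. They therefore decompose the block $\eps\diam{a}$ as a whole, and return to the logic only at its end. We treat every block of diamonds, disjunctions and finite conjunctions in an analogous way. Inside a block we use ruloids without premises, which exist once the recursion has been unwound often enough. The assumption that two recursive specifications are related is used only at the boundaries of blocks. We call a modal characterisation \emph{anchored} if the formulas at these boundaries respect the semantics.

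The main result, Thm.~\ref{thm:main}, says that for a semantics with an anchored characterisation, precongruence for the operators implies lean and full precongruence. It applies to arbitrary recursion over finitary positive rules, and to guarded recursion over GSOS rules. In these two settings it turns the known formats for decorated trace semantics, nested simulations, and branching, $\eta$-, delay and weak bisimilarity into formats for recursion (Cor.~\ref{cor:formats}).

Divergence needs separate attention. Van Glabbeek, Luttik and Spaninks \cite{GLS20} proved that rooted divergence-preserving branching bisimilarity is a full congruence for inaction, prefixing, choice and recursion. Luttik \cite{Lut20} pointed to the extension to all of CCS as a non-trivial open task, and Sun, Jansen, Liu and Zhang \cite{SJLZ23} carried it out for guarded recursion. We extend the guarded case from CCS to a rule format. We show that the corresponding statement for unguarded recursion is false, even for positive rules (Ex.~\ref{ex:div}). Finally we prove the unguarded case for CCS (Thm.~\ref{thm:ccs}). This last proof needs fresh names. They are available, for instance, when restriction sets are finite and relabellings move finitely many names.

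Two standard techniques enter our proofs. Comparing two fixed points in all contexts at once goes back to Milner \cite{Mil89}. Finite unwinding of recursion is familiar from the operational theory of functional languages \cite{MST96,San97}. What we add is an induction that interleaves unwinding with negation and infinite conjunction. It requires no continuity of the semantics and no finite branching.

Sect.~\ref{sec:prelim} fixes the setting. Sect.~\ref{sec:decomp} develops decomposition through recursion, and Sect.~\ref{sec:congruence} derives the congruence formats. Sect.~\ref{sec:ccs} treats divergence in CCS. Applications follow in Sect.~\ref{sec:applications}, and the remaining cases are listed in Sect.~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

We collect what is needed about equivalences (Sect.~\ref{sec:lts}), modal logic (Sect.~\ref{sec:modal}), languages with recursion (Sect.~\ref{sec:sos}) and congruence (Sect.~\ref{sec:full}).

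\subsection{Equivalences on labelled transition systems}\label{sec:lts}

Transitions $p\trans\alpha q$ of a labelled transition system (LTS) carry labels from $A\cup\{\tau\}$, where $A$ contains the visible actions. We write $\Longrightarrow$ for the reflexive-transitive closure of $\trans\tau$, and $\sim$ for strong bisimilarity. Most other semantics enter only through their modal characterisations. One is also needed in relational form.

\begin{definition}
A symmetric relation $B$ is a \emph{divergence-preserving branching bisimulation} if $pBq$ implies the following.
\begin{enumerate}
\item If $p\trans\alpha p'$, then either $\alpha=\tau$ and $p'Bq$, or $q\Longrightarrow q'\trans\alpha q''$ with $pBq'$ and $p'Bq''$.
\item If $p=p_0\trans\tau p_1\trans\tau\cdots$ with $p_iBq$ for all $i$, then there is a path $q=q_0\trans\tau q_1\trans\tau\cdots$ with $p_iBq_j$ for all $i,j$.
\end{enumerate}
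We write $p\approx q$ if $pBq$ for such a relation $B$. The \emph{rooted} variant $p\cong q$ holds if each transition $p\trans\alpha p'$ is matched by a transition $q\trans\alpha q'$ with $p'\approx q'$, and conversely.
\end{definition}

By \cite{GLT09}, $\approx$ is an equivalence and is itself a divergence-preserving branching bisimulation. It also has the stuttering property: if the endpoints of a finite $\tau$-path are equivalent, then all its states are. We have ${\sim}\subseteq{\cong}\subseteq{\approx}$.

\begin{lemma}\label{lem:paths}
Let $p\approx q$. Each path from $p$ is matched by a path from $q$ with the same sequence of visible actions, all of whose states are equivalent to states of the first path. If the first path is finite, the two end in equivalent states. If it is infinite, then so is the second.
\end{lemma}

\begin{proof}
Match the transitions one by one, using the stuttering property. A transition that is visible or changes the equivalence class is matched by at least one transition. If an infinite path has only finitely many such transitions, apply condition 2 to its tail.
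\end{proof}

\subsection{Modal logic}\label{sec:modal}

Modal formulas are given by the following grammar, where $I$ is any index set:
\[
\varphi ::= \textstyle\bigwedge_{i\in I}\varphi_i \mid \bigvee_{i\in I}\varphi_i \mid \neg\varphi \mid \diam\alpha\varphi \mid \Delta\varphi .
\]
Here $p\models\diam\alpha\varphi$ if $p\trans\alpha p'\models\varphi$ for some $p'$. Furthermore, $p\models\Delta\varphi$ if $p$ starts an infinite $\tau$-path all of whose states, including $p$, satisfy $\varphi$. We write $\top$ for the empty conjunction and $\eps\varphi$ for $\bigvee_{n\ge0}\diam\tau^n\varphi$. Strongly bisimilar processes satisfy the same formulas.

A formula $\varphi$ is \emph{preserved} by a preorder $\below$ if $p\below q$ and $p\models\varphi$ imply $q\models\varphi$. A class $L$ of formulas \emph{characterises} $\below$ if $p\below q$ holds exactly when $q$ satisfies every formula of $L$ that $p$ satisfies.

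By \cite{GLT09}, $\approx$ is characterised by the class $\mathbb O_\Delta$ generated by
\[
\varphi ::= \textstyle\bigwedge_{i\in I}\varphi_i \mid \neg\varphi \mid \eps(\varphi_1\wedge\diam{\hat\alpha}\varphi_2) \mid \eps\Delta\varphi ,
\]
where $\diam{\hat a}\varphi=\diam a\varphi$ for $a\in A$, and $\diam{\hat\tau}\varphi=\varphi\vee\diam\tau\varphi$. Each $\approx$-class of an LTS is defined by a conjunction of such formulas. Hence $\cong$ is characterised by the class $\mathbb O_{r\Delta}$ of formulas $\diam\alpha\varphi$ and $\neg\diam\alpha\varphi$ with $\varphi\in\mathbb O_\Delta$. By Lem.~\ref{lem:paths}, if $\varphi$ is preserved by $\approx$, then so is $\Delta\varphi$.

\subsection{Structural operational semantics with recursion}\label{sec:sos}

Let $\Sigma$ be a signature of operators of finite arity, and $V$ a set of variables of infinite regular cardinality. As in \cite{vG17}, \emph{terms} are built inductively from variables, operators and constructs $\rec XS$. Here $S$ is a \emph{recursive specification}: it maps each variable $Y$ in a set $V_S$ to a term $S_Y$, and $X\in V_S$. The construct binds the variables in $V_S$. We require $|V_S|<|V|$, so that fresh variables exist, and identify terms up to renaming of bound variables.

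We write $t[\sigma]$ for capture-avoiding substitution. A specification $S$ is itself a substitution, and $t[S^n]$ is the result of applying it $n$ times. The substitution $\pi_S$ maps each $Y\in V_S$ to $\rec YS$. The term $S_X[\pi_S]$ is the \emph{unfolding} of $\rec XS$.

A language is given by a transition system specification (TSS) $P$ over $\Sigma$, whose rules do not contain recursion, together with the rules
\[
\frac{S_X[\pi_S]\trans\alpha y}{\rec XS\trans\alpha y}\;.
\]
Its processes are its closed terms. We consider two kinds of languages.

\begin{definition}\label{def:positive}
In a \emph{positive language}, each rule of $P$ has the form
\[
\frac{t_1\trans{\beta_1}y_1\quad\cdots\quad t_l\trans{\beta_l}y_l}{f(x_1,\dots,x_r)\trans\alpha t}
\]
where $l$ is finite, the variables $x_i$ and $y_j$ are all distinct, and $y_j$ does not occur in $t_1,\dots,t_j$. All terms are admitted. The transitions are the derivable ones.
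\end{definition}

\begin{definition}\label{def:guarded}
In a \emph{guarded language}, $P$ consists of GSOS rules \cite{BIM95}, without finiteness restrictions. Such a rule has a source $f(x_1,\dots,x_r)$ and premises of the forms $x_i\trans\beta y$ and $x_i\ntrans\beta$. The $x_i$ and the right-hand sides $y$ are all distinct, and no other variables occur.

An argument of $f$ is \emph{tested} if it is the left-hand side of a premise in some rule for $f$. Following \cite{Vaa93}, an occurrence of a variable is \emph{guarded} if it lies inside an untested argument of some operator. A term is admitted only if, for each specification $S$ in it, all free occurrences of variables from $V_S$ in the terms $S_Y$ are guarded.
\end{definition}

In a guarded language, ``term'' always means ``admitted term''. These terms are closed under substitution and unfolding. Define the \emph{height} of a term by
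\begin{gather*}
h(x)=0,\qquad h(\rec XS)=h(S_X)+1,\\
h(f(t_1,\dots,t_r))=\max\{h(t_i)+1\mid\text{argument $i$ is tested}\},
\end{gather*}
with $\max\emptyset=0$. Substitution for variables that occur only guarded does not change the height. So the unfolding of $\rec XS$ has a smaller height than $\rec XS$. Hence the rules determine the transitions of a process from those of processes of smaller height. The resulting LTS agrees with the well-founded semantics used in \cite{vG17}.

From now on, every language is positive or guarded.

\subsection{Lean and full precongruences}\label{sec:full}

Let $\below$ be a preorder on processes, extended pointwise to closed substitutions. A term $t$ is \emph{monotone} if $\rho\below\nu$ implies $t[\rho]\below t[\nu]$. Let $S,T$ be recursive specifications with the same domain $W$, whose bodies have no free variables outside $W$. We write $S\below T$ if $S_X[\sigma]\below T_X[\sigma]$ for all $X\in W$ and all closed $\sigma$.

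\begin{definition}[\cite{vG17}]
The preorder $\below$ is a \emph{precongruence for the operators} if all terms $f(x_1,\dots,x_r)$ are monotone. It is a \emph{lean precongruence} if all terms are monotone. It is a \emph{full precongruence} if it is a precongruence for the operators and $S\below T$ implies $\rec XS\below\rec XT$ for all $X\in W$.
\end{definition}

For equivalences we drop the prefix ``pre''. Van Glabbeek \cite{vG17} proved that strong bisimilarity is a lean congruence for every ntyft/ntyxt language with recursion. This covers both kinds of languages above, and we use it without further mention.

\section{Decomposition through recursion}\label{sec:decomp}

We compare $\pi_S$ and $\pi_T$ in a class of contexts that is closed under transitions and whose members are already known to be monotone. Sect.~\ref{sec:contexts} defines this class, Sect.~\ref{sec:unwinding} supplies the ruloids, and Sect.~\ref{sec:transfer} applies them to formulas.

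\subsection{Contexts}\label{sec:contexts}

The \emph{depth} of a term is the ordinal given by
\[
d(x)=0,\qquad d(f(t_1,\dots,t_r))=\max_i d(t_i),\qquad d(\rec XR)=\sup_{Y\in V_R}(d(R_Y)+1).
\]

\begin{definition}
For an ordinal $\lambda$, let $\C_\lambda$ be the least set of terms that
\begin{enumerate}
\item contains all variables and all closed terms,
\item is closed under the operators, and
\item contains $\rec XR[\sigma]$ whenever $d(\rec XR)<\lambda$ and $\sigma$ maps into $\C_\lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:contexts}
$\C_\lambda$ contains all terms of depth below $\lambda$. It is closed under substitutions into $\C_\lambda$, under taking the arguments of an outermost operator, and under unfolding of an outermost recursion. If $\below$ is a precongruence for the operators and all terms of depth below $\lambda$ are monotone, then all terms in $\C_\lambda$ are monotone.
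\end{lemma}

\begin{proof}
The first claim follows by induction on terms. The claims on substitution, arguments and monotonicity follow by induction on the generation of $\C_\lambda$. The unfolding of a closed term is closed. The unfolding of a term $\rec XR[\sigma]$ as in clause 3 is $R_X[\sigma']$, where $\sigma'(Y)=\rec YR[\sigma]$ for $Y\in V_R$, and $\sigma'$ agrees with $\sigma$ elsewhere. It lies in $\C_\lambda$ because $d(R_X)<\lambda$ and $\sigma'$ maps into $\C_\lambda$.
\end{proof}

We fix $\lambda$ and write $\C$ for $\C_\lambda$. The terms in $\C$ whose free variables lie in $W$ form the set $\C(W)$.

\subsection{Unwinding}\label{sec:unwinding}

We write $t\utrans\alpha u$ if $t[\sigma]\trans\alpha u[\sigma]$ for every closed $\sigma$. This is a ruloid without premises. It remains valid when the same substitution is applied to both sides.

\begin{lemma}\label{lem:uniform}
In a guarded language, let all free occurrences of variables in $t\in\C(W)$ be guarded. If $t[\sigma]\trans\alpha p$ with $\sigma$ closed, then $t\utrans\alpha u$ and $p=u[\sigma]$ for some $u\in\C(W)$.
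\end{lemma}

\begin{proof}
By induction on $h(t)$, for all $\sigma$ at once. The term $t$ is not a variable. If it is a recursion, apply the induction hypothesis to its unfolding.

Let $t=f(t_1,\dots,t_r)$, and consider the rule that yields the transition. The induction hypothesis applies to each tested argument. So a positive premise $x_i\trans\beta y$ is fulfilled by the $\sigma$-instance of some $t_i\utrans\beta u_y$. A negative premise $x_i\ntrans\beta$ holds for every closed instance of $t_i$, because a $\beta$-transition of one instance would yield one of $t_i[\sigma]$. Take for $u$ the target of the rule, with $t_i$ substituted for $x_i$ and $u_y$ for $y$.
\end{proof}

\begin{proposition}\label{prop:unwinding}
Let $S:W\to\C(W)$ be a recursive specification and $t\in\C(W)$. If $t[\pi_S]\trans\alpha p$, then there are $k\ge0$ and $u\in\C(W)$ with $t[S^k]\utrans\alpha u$ and $u[\pi_S]\sim p$.
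\end{proposition}

\begin{proof}
A recursion and its unfolding have the same transitions. Hence
\begin{equation}\label{eq:fix}
t[S^n][\pi_S]\sim t[\pi_S]\qquad\text{for all $t\in\C(W)$ and $n\ge0$.}
\end{equation}
In a guarded language, take $k=1$ and apply (\ref{eq:fix}) and Lem.~\ref{lem:uniform} to $t[S]$.

In a positive language, derivations are finite. Let the given one have $k$ nodes. Take fresh variables $X_n$ for $X\in W$ and $0\le n\le k$, and call $n$ the \emph{index} of $X_n$. Put $\pi(X_n)=\rec XS$ and $\theta(X_n)=X[S^n]$. Let $\C^m$ consist of the terms in $\C$ all of whose free variables are indexed variables of index at least $m$. We prove the following by induction on $N$.
\begin{quote}
If $v\in\C^m$, and $v[\pi]\trans\beta q$ has a derivation with $N\le m$ nodes, then there is a $v'\in\C^{m-N}$ with $v'[\pi]=q$ and $v[\theta]\utrans\beta v'[\theta]$.
\end{quote}

\noindent{\sc Case 1:} $v=X_n$. Then $n\ge m\ge1$, and the derivation ends with the recursion rule. Let $v_1$ be $S_X$ with each $Y\in W$ replaced by $Y_{n-1}$. Then $v_1\in\C^{m-1}$, the term $v_1[\pi]$ is the unfolding of $v[\pi]$, and $v_1[\theta]=v[\theta]$. Apply the induction hypothesis to $v_1$.

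\smallskip\noindent{\sc Case 2:} $v$ is a recursion. Its unfolding lies in $\C^m$, and unfolding commutes with substitution. Apply the induction hypothesis to the unfolding, and then the recursion rule.

\smallskip\noindent{\sc Case 3:} $v=f(v_1,\dots,v_r)$. The derivation ends with a rule as in Def.~\ref{def:positive}, instantiated by a closed $\rho$. Let the derivations of its premises have $N_1,\dots,N_l$ nodes, and put $m_j=m-N_1-\dots-N_j$. We construct a substitution $\xi$ with $\xi(z)[\pi]=\rho(z)$ for each variable $z$ of the rule. Put $\xi(x_i)=v_i$, and $\xi(z)=\rho(z)$ if $z$ is none of the $x_i$ and $y_j$.

Suppose $\xi(y_1),\dots,\xi(y_{j-1})$ have been defined and lie in $\C^{m_{j-1}}$. Then $t_j[\xi]\in\C^{m_{j-1}}$ and $N_j\le m_{j-1}$. The induction hypothesis provides $\xi(y_j)\in\C^{m_j}$ with $\xi(y_j)[\pi]=\rho(y_j)$ and $t_j[\xi][\theta]\utrans{\beta_j}\xi(y_j)[\theta]$. Finally, let $v'$ be the $\xi$-instance of the target of the rule. Applying the rule gives $v[\theta]\utrans\beta v'[\theta]$.

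\smallskip
Now apply the claim to the term obtained from $t$ by replacing each $X\in W$ by $X_k$, and put $u=v'[\theta]$. Then $t[S^k]\utrans\alpha u$. By (\ref{eq:fix}), $\theta(X_n)[\pi_S]\sim\pi(X_n)$, so $u[\pi_S]\sim v'[\pi]=p$.
\end{proof}

\subsection{Transfer of modal formulas}\label{sec:transfer}

\begin{definition}
A \emph{comparison} $(\below,S,T)$ consists of a preorder $\below$ that includes $\sim$ and for which all terms in $\C$ are monotone, and recursive specifications $S,T:W\to\C(W)$ with $S\below T$. Its \emph{dual} is the comparison $(\sqsupseteq,T,S)$.
\end{definition}

For a comparison, and for all $t\in\C(W)$, $n\ge0$ and closed $\sigma$, we have
\begin{equation}\label{eq:mono}
t[S^n][\sigma]\below t[T^n][\sigma].
\end{equation}
To see this, put $\sigma_1(X)=S_X[\sigma]$ and $\sigma_2(X)=T_X[\sigma]$, so that $\sigma_1\below\sigma_2$. Monotonicity of $t[S^n]$ and induction on $n$ give
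\[
t[S^{n+1}][\sigma]=t[S^n][\sigma_1]\below t[S^n][\sigma_2]\below t[T^n][\sigma_2]=t[T^{n+1}][\sigma].
\]
Combining (\ref{eq:mono}) with (\ref{eq:fix}) for $T$, we obtain
\begin{equation}\label{eq:post}
t[S^n][\pi_T]\below t[\pi_T].
\end{equation}

\begin{definition}
Given a comparison, a formula $\varphi$ \emph{transfers} if $t[\pi_S]\models\varphi$ implies $t[\pi_T]\models\varphi$, for all $t\in\C(W)$. It \emph{transfers eventually} if, for all $t\in\C(W)$, $t[\pi_S]\models\varphi$ implies that $t[S^n][\pi_T]\models\varphi$ for all sufficiently large $n$.
\end{definition}

\begin{example}
The bodies $S_X=\tau.a.X+a.X$ and $T_X=\tau.a.X$ are rooted delay bisimilar. The formula $\diam a\top$ holds for $\rec XS$ but not for $\rec XT$, so it does not transfer. It does hold for $X[S^n][\pi_T]$ when $n\ge1$.
\end{example}

The next proposition drives all our results. Eventual transfer takes us through a block of modalities, and item 2 restores transfer at the end of the block.

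\begin{proposition}\label{prop:transfer}
For every comparison the following hold.
\begin{enumerate}
\item A formula that transfers also transfers eventually.
\item A formula that transfers eventually and is preserved by $\below$ transfers.
\item The formulas that transfer eventually are closed under finite conjunctions, arbitrary disjunctions and $\diam\alpha$.
\item The formulas that transfer are closed under arbitrary conjunctions.
\item If $\varphi$ transfers for the dual comparison, then $\neg\varphi$ transfers.
\end{enumerate}
\end{proposition}

\begin{proof}
For item 1, let $t[\pi_S]\models\varphi$. By (\ref{eq:fix}), $t[S^n][\pi_S]\models\varphi$. Transfer in the context $t[S^n]$ gives $t[S^n][\pi_T]\models\varphi$, for every $n$. Item 2 follows from (\ref{eq:post}). Items 4 and 5 follow from the definition, and so do the Boolean cases of item 3.

It remains to treat $\diam\alpha\varphi$, where $\varphi$ transfers eventually. Let $t[\pi_S]\models\diam\alpha\varphi$. By Prop.~\ref{prop:unwinding}, there are $k$ and $u\in\C(W)$ with $t[S^k]\utrans\alpha u$ and $u[\pi_S]\models\varphi$. So for all sufficiently large $n$,
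\[
t[S^{k+n}][\pi_T]\trans\alpha u[S^n][\pi_T]\models\varphi.\qedhere
\]
\end{proof}

A divergence may use unboundedly many unfoldings, so $\Delta$ cannot be treated in this way. Instead we build the matching divergence one transition at a time.

\begin{lemma}\label{lem:progress}
Given a comparison, let $\varphi$ transfer. Suppose that for each $t\in\C(W)$ with $t[\pi_S]\models\Delta\varphi$, one of the following holds:
\begin{enumerate}
\item[(a)] $t[\pi_T]\models\Delta\varphi$; or
\item[(b)] there are $k$ and $t'\in\C(W)$ with $t[T^k][\pi_T]\trans\tau t'[\pi_T]$ and $t'[\pi_S]\models\Delta\varphi$.
\end{enumerate}
Then $\Delta\varphi$ transfers.
\end{lemma}

\begin{proof}
Starting from $t_0=t$, apply (b) for as long as (a) fails. This yields terms $t_i$ with $t_i[\pi_S]\models\Delta\varphi$. In particular $t_i[\pi_S]\models\varphi$, so $t_i[\pi_T]\models\varphi$. By (\ref{eq:fix}) for $T$, any process strongly bisimilar to $t_i[\pi_T]$ has a $\tau$-transition to a process strongly bisimilar to $t_{i+1}[\pi_T]$. So $t[\pi_T]$ starts a $\tau$-path through states satisfying $\varphi$, which is either infinite or ends in a state satisfying $\Delta\varphi$.
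\end{proof}

\begin{lemma}\label{lem:guarded-div}
Consider a comparison in a guarded language. If $\varphi$ transfers and $\Delta\varphi$ is preserved by $\below$, then $\Delta\varphi$ transfers.
\end{lemma}

\begin{proof}
Let $t[\pi_S]\models\Delta\varphi$. By (\ref{eq:fix}) and (\ref{eq:mono}), $t[\pi_S]\below t[T][\pi_S]$. So $t[T][\pi_S]$ satisfies $\Delta\varphi$, and has a $\tau$-transition to a process satisfying $\Delta\varphi$. All free occurrences of variables in $t[T]$ are guarded. By Lem.~\ref{lem:uniform}, $t[T]\utrans\tau t'$ for some $t'\in\C(W)$ with $t'[\pi_S]\models\Delta\varphi$. This gives condition (b) of Lem.~\ref{lem:progress}.
\end{proof}

\section{Anchored semantics as full precongruences}\label{sec:congruence}

Prop.~\ref{prop:transfer} suggests a condition on modal characterisations. We check it for the standard semantics, prove that it yields full precongruence, and combine this with known formats for operators.

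\subsection{Anchored modal characterisations}

\begin{definition}\label{def:anchored}
The \emph{$\below$-anchored} formulas are defined inductively, simultaneously for $\below$ and its converse $\sqsupseteq$.
\begin{enumerate}
\item They are closed under finite conjunctions, arbitrary disjunctions and $\diam\alpha$.
\item $\bigwedge_{i\in I}\varphi_i$ is $\below$-anchored if each $\varphi_i$ is $\below$-anchored and preserved by $\below$.
\item $\neg\varphi$ is $\below$-anchored if $\varphi$ is $\sqsupseteq$-anchored and preserved by $\sqsupseteq$.
\item $\Delta\varphi$ is $\below$-anchored if $\varphi$ is $\below$-anchored, and both $\varphi$ and $\Delta\varphi$ are preserved by $\below$.
\end{enumerate}
A characterisation of $\below$ is \emph{anchored} if it consists of $\below$-anchored formulas.
\end{definition}

Note that $\varphi$ is preserved by $\sqsupseteq$ exactly when $\neg\varphi$ is preserved by $\below$.

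\begin{proposition}\label{prop:anchored}
The following have anchored characterisations without $\Delta$:
\begin{enumerate}
\item the trace, completed trace, failure, readiness, failure trace, ready trace, simulation and ready simulation preorders;
\item the $n$-nested simulation preorders and equivalences;
\item strong bisimilarity; branching, $\eta$-, delay and weak bisimilarity, rooted or unrooted; and rooted stability-respecting branching bisimilarity.
\end{enumerate}
Moreover, $\mathbb O_{r\Delta}$ is an anchored characterisation of $\cong$.
\end{proposition}

\begin{proof}
For item 1 take the characterisations in \cite{vG01,BFvG04}. Those for traces and simulation have no negation. For completed traces the only negation is $\neg\bigvee_\alpha\diam\alpha\top$, which belongs to the logic. In the remaining cases only formulas $\diam\alpha\top$ are negated, and related processes have the same initial actions. Each conjunct of an infinite conjunction is either such a test on an initial action or a formula of the logic itself.

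The logic for $1$-nested simulation is generated by conjunctions and diamonds. The logic for $(n+1)$-nested simulation is generated in the same way from negations of formulas for $n$-nested simulation \cite{GV92}. The $(n+1)$-nested preorder is included in the $n$-nested equivalence, so everything under a negation is preserved in both directions. For the equivalences, add the negations of all formulas.

For item 3 take Hennessy-Milner logic and the characterisations in \cite{FvGdW12,FvG16,FvGL19}. In each of them, negation and infinite conjunction are applied only to formulas of the logic itself. Here we use that each rooted logic includes its unrooted counterpart, and that $\diam\tau\top$ belongs to the rooted stability-respecting logic. All other constructs are built by clause 1 of Def.~\ref{def:anchored}.

The same reasoning applies to $\mathbb O_{r\Delta}$. For $\varphi\in\mathbb O_\Delta$, both $\varphi$ and $\Delta\varphi$ are preserved by $\approx$, and hence by $\cong$.
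\end{proof}

\subsection{Preservation of modal characterisations}

\begin{proposition}\label{prop:preservation}
For each comparison $(\below,S,T)$, every $\below$-anchored formula without $\Delta$ transfers eventually. In a guarded language this holds for every $\below$-anchored formula.
\end{proposition}

\begin{proof}
We apply induction on Def.~\ref{def:anchored}, for the comparison and its dual together. Clause 1 is covered by Prop.~\ref{prop:transfer}.3. In clauses 2--4, the immediate subformulas transfer, by induction and Prop.~\ref{prop:transfer}.2; in clause 3 they do so for the dual comparison. So the formula itself transfers, by Prop.~\ref{prop:transfer}.4, Prop.~\ref{prop:transfer}.5 or Lem.~\ref{lem:guarded-div}, respectively. By Prop.~\ref{prop:transfer}.1 it transfers eventually.
\end{proof}

\subsection{Congruence for recursion}

It remains to discharge the monotonicity assumption in the definition of a comparison.

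\begin{lemma}\label{lem:depth}
Let $\below$ include $\sim$ and be a precongruence for the operators. Suppose that $\pi_S\below\pi_T$ for every $\lambda$ and every comparison $(\below,S,T)$ over $\C_\lambda$. Then $\below$ is a lean and a full precongruence.
\end{lemma}

\begin{proof}
We show by induction on $\lambda$ that all terms of depth $\lambda$ are monotone. By the induction hypothesis and Lem.~\ref{lem:contexts}, all terms in $\C_\lambda$ are monotone.

Let $\rec XR$ have depth $\lambda$, and let $\rho\below\nu$. Obtain $S$ and $T$ from $R$ by applying $\rho$ and $\nu$, respectively, to the variables outside $V_R$. Each $R_Y$ has depth below $\lambda$. So $S$ and $T$ map into $\C_\lambda(V_R)$, and monotonicity of the $R_Y$ gives $S\below T$. Thus $(\below,S,T)$ is a comparison, and
\[
\rec XR[\rho]=\rec XS\below\rec XT=\rec XR[\nu].
\]
Any other term of depth $\lambda$ is built by operators from variables and recursions of depth at most $\lambda$, so it is monotone too.

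Hence $\below$ is a lean precongruence. Now any $S\below T$ gives a comparison over $\C_\lambda$, for $\lambda$ larger than the depths of all bodies. So $\pi_S\below\pi_T$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\below$ be a precongruence for the operators of a language, with an anchored characterisation $L$. Suppose that the language is guarded, or that it is positive and $\Delta$ does not occur in $L$. Then $\below$ is a lean and a full precongruence.
\end{theorem}

\begin{proof}
Since $\below$ has a modal characterisation, it includes $\sim$. Consider a comparison $(\below,S,T)$. Each $\varphi\in L$ transfers eventually, by Prop.~\ref{prop:preservation}, and is preserved by $\below$. By Prop.~\ref{prop:transfer}.2 it transfers. Taking the context $X$ gives $\rec XS\below\rec XT$. Now apply Lem.~\ref{lem:depth}.
\end{proof}

\subsection{Congruence formats for recursion}\label{sec:formats}

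Thm.~\ref{thm:main} requires the operators to respect $\below$ on all processes, including those that contain recursion. Existing formats apply once these processes are turned into constants; a similar device is used in \cite{FvGL19}.

Extend $\Sigma$ with a constant for each closed term of the form $\rec XS$. For a process $p$, let $\hat p$ be obtained by replacing its outermost recursions by these constants. This is a bijection onto the recursion-free closed terms over the extended signature. Let $\hat P$ consist of $P$ and an axiom $\hat p\trans\alpha\hat q$ for each transition $p\trans\alpha q$ in which $p$ is a recursion. Enlarge its set of variables if a format theorem requires this.

\begin{lemma}\label{lem:constants}
The TSS $\hat P$ is complete, and $p\trans\alpha q$ holds if and only if $\hat p\trans\alpha\hat q$ holds in $\hat P$.
\end{lemma}

\begin{proof}
$\hat P$ is positive or consists of GSOS rules, so its transition relation is two-valued. In the positive case, both implications follow by induction on derivations. In the guarded case, apply induction on the structure of $\hat p$. In either case the new axioms account for the recursions.
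\end{proof}

\begin{corollary}\label{cor:formats}
Consider a positive or guarded language whose TSS is in a format listed below. Then the corresponding semantics is a lean and a full (pre)congruence.
\begin{center}\small
\begin{tabular}{p{0.40\textwidth}p{0.50\textwidth}}
\emph{Semantics} & \emph{Format}\\\hline
trace preorder & partial trace format \cite{BFvG04}\\
failure and failure trace preorders & failure trace format \cite{BFvG04}\\
readiness, ready trace, ready simulation preorder & the format of the same name \cite{BFvG04}\\
$n$-nested simulation equivalence & pure tyft format \cite{GV92}\\
(rooted) branching or $\eta$-bisimilarity & (rooted) branching or $\eta$-bisimulation format \cite{FvGdW12}\\
delay or weak bisimilarity & syntactic delay or weak bisimulation format \cite{FvG16}\\
rooted delay or weak bisimilarity & manifest rooted delay or weak bisimulation format, with decent rules \cite{FvG16}\\
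rooted stability-respecting branching bisimilarity & rooted stability-respecting branching bisimulation format \cite{FvGL19}
\end{tabular}
\end{center}
For a guarded language in the last format, $\cong$ is a lean and a full congruence as well.
\end{corollary}

\begin{proof}
Each cited paper proves that the semantics is a (pre)congruence for the operators of any complete TSS in the format. For the last format, \cite{FvGL19} also proves this for $\cong$.

These formats restrict the premises and variable occurrences of each rule, and may require certain rules to be present or derivable. The restrictions hold trivially for closed axioms, and required rules are not lost when axioms are added. So $\hat P$ is in the format. By Lem.~\ref{lem:constants}, the semantics is a (pre)congruence for the operators of the language. Apply Prop.~\ref{prop:anchored} and Thm.~\ref{thm:main}.
\end{proof}

\subsection{Counterexamples}

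The first example, adapted from \cite{vG17}, shows that Thm.~\ref{thm:main} fails for characterisations that are not anchored.

\begin{example}
Take the positive language with $0$ and action prefixing. Unrooted stability-respecting branching bisimilarity is a congruence for its operators, has a characterisation without $\Delta$, and equates $p$ with $\tau.p$ for every $p$. Yet $\rec X{X=X}$ is stable, whereas $\rec X{X=\tau.X}$ cannot reach a stable state. The characterisation uses $\neg\diam\tau\top$, which the unrooted equivalence does not preserve.
\end{example}

The second example shows that $\Delta$ cannot be admitted for positive languages. So the last statement of Cor.~\ref{cor:formats} does not extend to unguarded recursion.

\begin{example}\label{ex:div}
Take $0$, action prefixing, choice, and a unary operator $g$ with the rules
\[
\frac{x\trans\tau y}{g(x)\trans\tau g(y)}\qquad\qquad g(x)\trans\tau0 .
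\]
This operator blocks visible actions and may abort its argument. Its first rule is a patience rule, and the TSS is in rooted branching bisimulation format. By \cite{FvGL19} and Lem.~\ref{lem:constants}, $\cong$ is a congruence for the operators. Let
\[
S_X=\tau.0+\tau.g(X)\qquad\text{and}\qquad T_X=g(X).
\]

Call a process divergent if it satisfies $\Delta\top$. Let $K_0$ consist of $0$ and all $g(p)$ with $p$ not divergent, and let $K_1$ consist of all $g(p)$ with $p$ divergent. These processes have only $\tau$-transitions, which stay in $K_0\cup K_1$. The set $K_0$ is closed under transitions and contains no infinite path. Each member of $K_1$ has a transition to $0$ and an infinite path within $K_1$. So the equivalence with classes $K_0$ and $K_1$ is a divergence-preserving branching bisimulation.

For every $p$, both $\tau.0+\tau.g(p)$ and $g(p)$ have a transition into $K_0$. Each of them has a transition into $K_1$ exactly when $p$ is divergent. Hence $S\cong T$.

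For $p=\rec XS$ we have $p\trans\tau g(p)\trans\tau g(g(p))\trans\tau\cdots$. On the other hand, by induction on derivations, each transition of $\rec XT$ leads to a process $g^n(0)$, and these lie in $K_0$. So $\rec XS$ is divergent and $\rec XT$ is not. Consequently, no equivalence that includes $\cong$ and preserves $\Delta\top$ is a full congruence for this language.
\end{example}

\section{Divergence and unguarded recursion in CCS}\label{sec:ccs}

In view of Ex.~\ref{ex:div}, a proof for CCS must use more than a congruence format for its operators. We use that a fresh action passes through every context, and that a transition involves at most two components.

Let $\N$ be an infinite set of names, and let $A$ consist of the names and their complements. CCS \cite{Mil89} has the operators $0$, $\alpha.x$, $x+y$, $x\,|\,y$, $x\backslash L$ and $x[f]$, with the usual rules. The last three are called \emph{static}. In this section $V$ is countable, so recursive specifications are finite. They need not be guarded.

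A prefix \emph{touches} the name $c$ if its action is $c$ or $\bar c$. A restriction $\backslash L$ touches $c$ if it blocks $c$. A relabelling $[f]$ touches $c$ if $f(c)\ne c$, or if $f(a)=c$ for some $a\ne c$. A term touches the names that its operators touch. For an infinite set $\N_0\subseteq\N$, let $\mathrm{CCS}(\N_0)$ be the positive language whose operators are those that touch only finitely many names in $\N_0$. Any finite set of its terms leaves infinitely many names untouched. We work in this language.

The rules of CCS are in rooted branching bisimulation format, and those of the static operators are in the unrooted format. So by \cite{FvGL19}, $\cong$ is a congruence for all operators, and $\approx$ is a congruence for the static ones. As in Sect.~\ref{sec:formats}, this extends to processes with recursion. For the second statement, regard every process whose outermost construct is not static as a constant.

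\subsection{Coloured terms}

Fix a formula $\varphi$ that is preserved by $\approx$, and a finite set $C$ of names, called \emph{colours}. A \emph{coloured term} is a term that touches no name in $C$, and in which some occurrences of prefixes carry a colour. The rules of CCS apply to coloured terms, with colours copied along. Each leaf of a derivation is an instance of the axiom for prefixing, and we say that its prefix is \emph{fired}.

The term $s^\circ$ is obtained from $s$ by erasing all colours. The transitions of $s^\circ$ are exactly the erasures of those of $s$. The term $\mk s$ is obtained by replacing each prefix $\alpha.v$ of colour $c$ by $\alpha.(v\,|\,c.0)$. Both operations commute with substitution.

\begin{definition}
Let $c\in C$. A \emph{$c$-run} of a closed coloured term is an infinite sequence of derivations of consecutive $\tau$-transitions that fires prefixes of colour $c$ infinitely often, and all of whose states $s$ have $s^\circ\models\varphi$.

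A \emph{$c$-path} of a process is an infinite path with labels in $\{\tau,c\}$ that has infinitely many labels $c$, and all of whose states $q$ have $q\backslash C\models\varphi$.
\end{definition}

If $s$ has a $c$-run, then $s^\circ\models\Delta\varphi$. Whether $s$ has a $c$-run depends only on $s^\circ$ and on which prefixes have colour $c$. Having a $c$-path is preserved by $\approx$, by Lem.~\ref{lem:paths} and because restriction respects $\approx$.

We identify a finite multiset $M$ of colours with the parallel composition of the processes $c.0$ for $c\in M$.

\begin{lemma}\label{lem:markers}
Let $s$ be a closed coloured term.
\begin{enumerate}
\item If $s\trans\alpha s'$ by a derivation that fires the multiset $N$ of colours, then $\mk s\trans\alpha q$ for some $q\sim\mk{s'}\,|\,N$. Every transition of $\mk s$ arises in this way.
\item For each $M$, the term $s$ has a $c$-run if and only if $\mk s\,|\,M$ has a $c$-path.
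\end{enumerate}
\end{lemma}

\begin{proof}
Both parts of item 1 follow by induction on derivations. Prefixing releases the component $c.0$, and choice and recursion pass on the target of their premise. For the static operators, use that $|$ is associative and commutative with unit $0$ up to $\sim$. Use also the laws $(p\,|\,c.0)\backslash L\sim(p\backslash L)\,|\,c.0$ and $(p\,|\,c.0)[f]\sim p[f]\,|\,c.0$, which hold when $c$ is untouched by the operator.

By item 1, $\mk s$ has no transition labelled with a colour or its complement. So, up to $\sim$, the process $\mk s\,|\,M$ has two kinds of transitions. It follows a transition of $s$ and adds the fired colours to $M$, or it performs some $c'\in M$ and removes one copy of $c'$ from $M$. In particular, $(\mk s\,|\,M)\backslash C\sim s^\circ$.

A $c$-run therefore yields a $c$-path, by performing each $c$ as soon as it is released. Conversely, a $c$-path removes $c$ infinitely often from a multiset that is always finite. So its $\tau$-transitions form a $c$-run.
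\end{proof}

Unlike a divergence, a $c$-path cannot be matched by standing still. This is why the next lemma holds.

\begin{lemma}\label{lem:cpaths}
Let $\varphi$ transfer for a comparison $(\cong,S,T)$, and let $v\in\C(W)$. If $v[\pi_S]$ has a $c$-path, then so has $v[\pi_T]$.
\end{lemma}

\begin{proof}
Let $p_0\trans{\alpha_0}p_1\trans{\alpha_1}\cdots$ be the $c$-path. Repeated use of Prop.~\ref{prop:unwinding} yields terms $v_i\in\C(W)$ with $v_0=v$, $v_i[\pi_S]\sim p_i$ and $v_i[S^{k_i}]\utrans{\alpha_i}v_{i+1}$. By (\ref{eq:post}),
\[
v_i[\pi_T]\cong v_i[S^{k_i}][\pi_T]\trans{\alpha_i}v_{i+1}[\pi_T].
\]
Transfer of $\varphi$ in the context $v_i\backslash C$ gives $v_i[\pi_T]\backslash C\models\varphi$.

By Lem.~\ref{lem:paths}, any process equivalent to $v_i[\pi_T]$ matches the displayed transition by a finite path that ends in a process equivalent to $v_{i+1}[\pi_T]$. Each state of this path is equivalent to one of these two processes. Concatenating these paths gives a $c$-path of $v[\pi_T]$, since infinitely many $\alpha_i$ equal $c$.
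\end{proof}

\subsection{Ruloids of CCS}

\begin{lemma}\label{lem:ruloids}
Let $v$ be a coloured term with free variables in $W$, and let $\sigma$ map $W$ to closed coloured terms. Each derivation of $v[\sigma]\trans\alpha s$ splits into a derivation of a rule
\[
\frac{\{X_i\trans{\beta_i}y_i\mid i\in I\}}{v\trans\alpha w}
\]
and derivations of transitions $\sigma(X_i)\trans{\beta_i}s_i$, with $s=w[\sigma,s_i/y_i]$. Here $|I|\le2$, the $X_i$ are in $W$, and the $y_i$ are distinct fresh variables that occur in $w$ below static operators only. If $v$ is an uncoloured term in $\C$, then so is $w$.
\end{lemma}

\begin{proof}
Apply induction on the derivation. If $v$ is a variable $X$, take the rule whose premise and conclusion are both $X\trans\alpha y$. If $v$ is a prefix, no premise is needed. Choice and recursion pass on the target obtained for an argument or for the unfolding. A static operator places the target or targets below itself. Membership of $\C$ follows from Lem.~\ref{lem:contexts}.

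Only the rule for synchronisation has two premises. Both have visible labels, and the derivation of a visible transition contains no synchronisation. So a derivation has at most two branches, and $|I|\le2$.
\end{proof}

\subsection{Congruence for CCS}

The difficulty shows in Ex.~\ref{ex:div}. A transition that $S$ performs on its own may be matched in $T$ only by activating a recursion variable, and the remaining divergence may lie entirely in the activated copy. To exclude this, we offer each variable in three colours. The matching transition activates at most two copies, so a divergence in the third colour keeps using the others.

\begin{proposition}\label{prop:ccs}
Let $(\cong,S,T)$ be a comparison in $\mathrm{CCS}(\N_0)$. If $\varphi$ transfers and is preserved by $\approx$, then $\Delta\varphi$ transfers.
\end{proposition}

\begin{proof}
We verify the condition of Lem.~\ref{lem:progress}. Let $t\in\C(W)$ with $t[\pi_S]\models\Delta\varphi$. By Prop.~\ref{prop:unwinding} there are $k$ and $u\in\C(W)$ with
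\[
t[S^k]\utrans\tau u\qquad\text{and}\qquad u[\pi_S]\models\Delta\varphi .
\]
Choose a set $C=\{c_1,c_2,c_3\}$ of three names untouched by $S$, $T$, $t$ and $u$. Write $v^c$ for the term $v$ with all prefixes coloured $c$, and put $\pi^c(X)=\rec XS^c$.

Every transition fires a prefix, and all prefixes in $u^{c_1}[\pi^{c_2}]$ are coloured. So this term has a $c_1$-run or a $c_2$-run. Erasing the other colour leaves two cases.

\smallskip\noindent{\sc Case 1:} $u^{c_1}[\pi_S]$ has a $c_1$-run.

The map $v\mapsto\mk{v^{c_1}}$ preserves depth and closedness, and commutes with substitution. So $\mk{u^{c_1}}\in\C(W)$, by induction on the generation of $\C$. By Lem.~\ref{lem:markers}, $\mk{u^{c_1}}[\pi_S]$ has a $c_1$-path. By Lem.~\ref{lem:cpaths}, so has $\mk{u^{c_1}}[\pi_T]$. Hence $u^{c_1}[\pi_T]$ has a $c_1$-run, and $u[\pi_T]\models\Delta\varphi$.

Since $\varphi$ transfers, $t[\pi_T]\models\varphi$. Moreover, $t[\pi_T]\cong t[S^k][\pi_T]\trans\tau u[\pi_T]$ by (\ref{eq:post}). As $\Delta\varphi$ is preserved by $\approx$, it follows that $t[\pi_T]\models\Delta\varphi$. This is condition (a).

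\smallskip\noindent{\sc Case 2:} $u[\pi^{c_2}]$ has a $c_2$-run.

By recolouring, $u[\pi^c]$ has a $c$-run for each $c\in C$. Put
\[
\zeta(X)=\pi^{c_1}(X)+\pi^{c_2}(X)+\pi^{c_3}(X),
\]
so that $\zeta(X)^\circ\sim\rec XS$. Write $\mk\zeta$ for the substitution $X\mapsto\mk{\zeta(X)}$. We establish condition (b) in four steps.

\emph{Step 1: $u[\zeta]$ has a $c$-run for each $c\in C$.}
Each transition of $\pi^c(X)$ is a transition of $\zeta(X)$, with the same target and fired colours. So by Lem.~\ref{lem:ruloids}, each transition from a term $v[\pi^c]$ can be written as $v[\pi^c]\trans\alpha v'[\pi^c]$, such that $v[\zeta]\trans\alpha v'[\zeta]$ fires the same colours. Namely, take $v'=w[s_i/y_i]$. The erasures of $v[\pi^c]$ and $v[\zeta]$ are strongly bisimilar. Thus the $c$-run of $u[\pi^c]$ yields one of $u[\zeta]$.

\emph{Step 2: the matching transition.}
By (\ref{eq:mono}), we have
\[
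t[T^k][\mk\zeta]\cong t[S^k][\mk\zeta]\trans\tau u[\mk\zeta].
\]
So $t[T^k][\mk\zeta]\trans\tau q$ for some $q\approx u[\mk\zeta]$. By Step 1 and Lem.~\ref{lem:markers}.2, $q$ has a $c$-path for each $c\in C$. By both parts of Lem.~\ref{lem:markers}, there is a transition $t[T^k][\zeta]\trans\tau r$ such that $r$ has a $c$-run for each $c\in C$.

Apply Lem.~\ref{lem:ruloids} to this transition. It yields a derivable rule
\begin{equation}\label{eq:ruloid}
\frac{\{X_i\trans{\beta_i}y_i\mid i\in I\}}{t[T^k]\trans\tau w}
\end{equation}
and transitions $\zeta(X_i)\trans{\beta_i}s_i$, with $r=w[\zeta,s_i/y_i]$ and $w\in\C$ uncoloured. Each $s_i$ stems from one summand of $\zeta(X_i)$, so it contains at most one colour. Since $|I|\le2$, some $c\in C$ occurs in none of the $s_i$. Put $p_i=s_i^\circ$. Then $\rec{X_i}S\trans{\beta_i}p_i$, and $w[\zeta,p_i/y_i]$ has a $c$-run.

\emph{Step 3: replacing the activated copies.}
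By Prop.~\ref{prop:unwinding}, there are $k_i$ and $u_i\in\C(W)$ with $X_i[S^{k_i}]\utrans{\beta_i}u_i$ and $u_i[\pi_S]\sim p_i$. By (\ref{eq:post}), $X_i[S^{k_i}][\pi_T]\cong\rec{X_i}T$. So there are transitions
\begin{equation}\label{eq:qi}
\rec{X_i}T\trans{\beta_i}q_i\qquad\text{with}\qquad q_i\approx u_i[\pi_T].
\end{equation}
Let $v=w[\mk\zeta,u_i/y_i]$, where the substitution is simultaneous. Then $v\in\C(W)$, and $v[\pi_S]\sim w[\mk\zeta,p_i/y_i]$. By Step 2 and Lem.~\ref{lem:markers}.2, this process has a $c$-path. By Lem.~\ref{lem:cpaths}, $v[\pi_T]$ has one too. The $y_i$ occur below static operators only, so $v[\pi_T]\approx w[\mk\zeta,q_i/y_i]$. Hence the latter process has a $c$-path.

\emph{Step 4: erasing the colours.}
The $q_i$ are derivatives of processes that touch no colour, so they touch none either. By Lem.~\ref{lem:markers}.2, $w[\zeta,q_i/y_i]$ has a $c$-run, and so its erasure satisfies $\Delta\varphi$. Put $t'=w[q_i/y_i]\in\C(W)$. This erasure is strongly bisimilar to $t'[\pi_S]$, so $t'[\pi_S]\models\Delta\varphi$. Finally, (\ref{eq:ruloid}) and (\ref{eq:qi}) give $t[T^k][\pi_T]\trans\tau t'[\pi_T]$. This is condition (b).
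\end{proof}

\begin{theorem}\label{thm:ccs}
For each infinite $\N_0\subseteq\N$, rooted divergence-preserving branching bisimilarity is a lean and a full congruence for $\mathrm{CCS}(\N_0)$, with unguarded recursion allowed.
\end{theorem}

\begin{proof}
Consider a comparison $(\cong,S,T)$. In the anchored characterisation $\mathbb O_{r\Delta}$, the modality $\Delta$ is applied only to formulas preserved by $\approx$. So the induction in the proof of Prop.~\ref{prop:preservation} goes through for the subformulas of formulas in $\mathbb O_{r\Delta}$, with Prop.~\ref{prop:ccs} in place of Lem.~\ref{lem:guarded-div}. By Prop.~\ref{prop:transfer}.2, all formulas in $\mathbb O_{r\Delta}$ transfer. Hence $\pi_S\cong\pi_T$, and Lem.~\ref{lem:depth} applies.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{CCS}

Take $\N_0=\N$ in Thm.~\ref{thm:ccs}. It follows that $\cong$ is a full congruence for CCS with finite restriction sets and relabellings that move finitely many names.

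The theorem also applies to individual specifications with arbitrary restrictions and relabellings. Suppose $S\cong T$ in unrestricted CCS, and the set $\N_0$ of names touched by neither $S$ nor $T$ is infinite. Then $S\cong T$ holds in the sublanguage $\mathrm{CCS}(\N_0)$, which is closed under transitions. So $\rec XS\cong\rec XT$.

\subsection{Basic process algebra and binary Kleene star}

In \cite{FvG16}, $\mathrm{BPA}_{\varepsilon\delta\tau}$ with binary Kleene star is shown to be in the syntactic rooted delay and weak bisimulation formats, which lie within the manifest ones. Its rules are positive and decent, and have at most two premises. By Cor.~\ref{cor:formats}, rooted delay and weak bisimilarity are full congruences for its extension with arbitrary recursion. Admitting unguarded recursion matters here. Both arguments of sequential composition are tested, so even $X=a\cdot X$ is unguarded in the sense of Def.~\ref{def:guarded}.

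\subsection{Initial priority}

Add action prefixing and the initial priority operator of \cite{FvG16}, with $\tau$ above all visible actions. The rules are GSOS rules, some with negative premises. As shown there, initial priority satisfies the syntactic rooted delay and weak bisimulation formats; action prefixing does so trivially. Hence both rooted equivalences are full congruences for recursion guarded by prefixes. This includes $\tau$-prefixes, for which recursive equations need not have unique solutions.

\section{Conclusions}\label{sec:conclusions}

We have obtained lean and full congruence formats for recursion for decorated trace semantics, simulation semantics and weak bisimilarities, as asked for in \cite{vG17}. To treat a further semantics in our two settings, it suffices to establish congruence for the operators and to check that a modal characterisation is anchored. Divergence is covered for guarded recursion. For unguarded recursion it can destroy full congruence, but it does not do so in CCS with fresh names.

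Some cases are not covered. We do not treat unguarded recursion in combination with negative premises or with infinitely many premises per rule. Our guarded languages have GSOS rules, whereas \cite{vG25} allows the ready simulation format for the strong semantics considered there. Finally, we do not know whether Thm.~\ref{thm:ccs} extends to specifications that touch all but finitely many names. Ex.~\ref{ex:div} does not decide this, because its operator can discard a running process, which no CCS operator does.

\end{document}
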